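\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{xprop}{Proposition}[section]
\newtheorem{xthm}[xprop]{Theorem}
\newtheorem{xlem}[xprop]{Lemma}
\newtheorem{xcor}[xprop]{Corollary}
\theoremstyle{remark}
\newtheorem{xdf}[xprop]{Definition}

\begin{document}
\begin{center}
{\Large \bf The Spectrum of the Young Automorphism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the adic transformation of the Young graph. For every ergodic central measure of
full support and every ordering of the graph, we prove that all roots of unity are
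eigenvalues. Thus Vershik's question on the continuity of the spectrum has a negative
answer for this graph. For the Plancherel measure and the lexicographic ordering, we prove
that the spectrum is not discrete either, so that it is mixed.
\end{abstract}

\section{Adic transformations and the Young graph}

Let $\Y_n$ be the set of Young diagrams with $n$ boxes, and let $X$ be the space of
infinite paths $x=(\la_0\nearrow\la_1\nearrow\dots)$, $\la_n\in\Y_n$, in the Young graph
$\Y$. The number of paths from $\emptyset$ to $\la$ is denoted by $\dim\la$. A {\it corner}
of $\nu$ is a removable box $c$, and $\nu-c$ is the result of removing it. In arithmetic
expressions a box stands for its content, i.e., its column number minus its row number.
The contents of two corners of one diagram differ by at least $2$. Restriction and
induction of representations of the symmetric groups give
\begin{equation}\label{eq:ind}
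\sum_c\dim(\nu-c)=\dim\nu,\qquad \sum_{\nu:\,\la\nearrow\nu}\dim\nu=(|\la|+1)\dim\la .
\end{equation}
Our main object is the ratio of dimensions
$$
q_\nu(c)=\frac{\dim(\nu-c)}{\dim\nu}.
$$
By \eqref{eq:ind}, these ratios sum to $1$, and $q_\nu(c)\ge1/|\nu|$.

A probability measure on $X$ is {\it central} if, given $\la_n,\la_{n+1},\dots$, all paths
to $\la_n$ are equally likely. Read backwards, the path is then a Markov chain with
transition probabilities $q_\nu(c)$. The {\it Plancherel measure} $\Pl$ is the ergodic
central measure with $\Pl(\la_n=\la)=(\dim\la)^2/n!$. Its forward transition probabilities
are $\dim\nu/(|\nu|\dim\la)$.

An {\it ordering} of $\Y$ is a choice of a linear order on the corners of each diagram. The
{\it lexicographic} ordering lists the corners by increasing content. Two paths to the same
diagram are compared at the last step where they differ. The position of
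$(\la_0,\dots,\la_n)$ among the paths to $\la_n$, counted from $0$, equals
\begin{equation}\label{eq:rank}
r_n(x)=\sum_{j=1}^n S_{\la_j}(\la_j\setminus\la_{j-1}),\qquad
S_\nu(c)=\sum_{b<c}\dim(\nu-b).
\end{equation}

\begin{xdf}
Take the least $n$ with $r_n(x)<\dim\la_n-1$, and replace the first $n$ steps of $x$ by the
next path to $\la_n$. The resulting map $T$ is the {\it adic transformation}. For the
lexicographic ordering it is called the {\it Young automorphism}.
\end{xdf}

Suppose that $\dim\la_n\to\infty$ almost surely for a central measure $\mu$. Then the
nondecreasing sequences $r_n$ and $\dim\la_n-r_n$ tend to infinity almost surely, since
$r_n$ is uniform given $\la_n$. So $T$ is an automorphism of $(X,\mu)$ whose orbits are the
tail classes, and it is ergodic when $\mu$ is.

Adic transformations were introduced by A.~Vershik \cite{V81}, who singled out the Pascal
and Young automorphisms in the early 1980s (see \cite{V15}). In \cite{V11} he outlined a
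plan for proving that the Pascal automorphism and similar adic transformations have
continuous spectrum, i.e., no nonconstant eigenfunctions. Among the examples proposed there
for study are the Young graph, the multidimensional Pascal graphs, and the graphs of walks
in Weyl chambers. Eigenvalues were studied by T.~Adams and K.~Petersen \cite{AP} and by
X.~M\'ela and K.~Petersen \cite{MP} for the ordinary Pascal graph, and by S.~Frick
\cite{Frick} for the Euler graph and for polynomial graphs. We do not treat those graphs
here. We know of no earlier result on the spectrum of the Young automorphism.

{\it We prove that the Young automorphism with the Plancherel measure has mixed spectrum:
every root of unity is an eigenvalue, but the eigenfunctions do not span $L^2$. The first
assertion holds for all orderings and all ergodic central measures of full support.} These
are Theorems~\ref{thm:roots} and~\ref{thm:main}.

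One step in the proof of Theorem~\ref{thm:main} parallels the work of A.~Vershik and P.~Nikitin \cite{VN} on traces on the
Brauer algebra. They bound the probability that a walk on a branching graph steps back by a
ratio of dimensions. They then show that this ratio tends to zero if the factor in the
induction identity is unbounded, as it is in \eqref{eq:ind}. We use a similar estimate for a
pair of paths. Two distant diagrams can descend to a common one only by prescribed backward
steps, and the induction identity makes these steps improbable. The main work is to
show that two different paths cannot stay close to each other for long.

We now state the known results that will be used.

\begin{xthm}[Thoma's theorem and its realization; \cite{VK81,KV,Greene}]\label{thm:thoma}
The ergodic central measures are indexed by sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ and
$\beta_1\ge\beta_2\ge\dots\ge0$ with $\gamma=1-\sum\alpha_i-\sum\beta_i\ge0$. They are given
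by $\mu(\la_n=\la)=\dim\la\cdot s_\la(\alpha,\beta,\gamma)$, where the Schur function is
specialized by $p_1=1$ and $p_k=\sum\alpha_i^k-\sum(-\beta_i)^k$ for $k\ge2$.

Let $\gamma=0$. Take a word of $n$ independent letters from $1<2<\dots<1'<2'<\dots$, where
$i$ has probability $\alpha_i$ and $i'$ has probability $\beta_i$. The generalized RSK
algorithm turns it into a tableau $U$ with weakly increasing rows and columns, in which no
unprimed letter is repeated in a column and no primed letter is repeated in a row. The
probability $\Pr(U)$ of any such tableau of shape $\la$ is $\dim\la$ times the product of
the probabilities of its entries, and the shape is distributed as $\la_n$. The total length
of the first $i$ rows is the largest size of a union of $i$ weakly increasing subsequences,
none of which repeats a primed letter.
\end{xthm}

The measure $\mu$ has full support exactly when $\gamma>0$ or infinitely many parameters
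are positive. The Plancherel measure corresponds to $\gamma=1$.

\begin{xthm}[\cite{Kerov}]
Let $x_0<y_1<x_1<\dots<y_d<x_d$ be the contents of the addable boxes $x_i$ and the corners
$y_i$ of $\la$; they determine $\la$. Put $\chi(z)=1-z^{-2}$. Then
\begin{equation}\label{eq:F}
F_\la(z):=z\prod_{b\in\la}\chi(z-b)=\frac{\prod(z-x_i)}{\prod(z-y_i)},\qquad
|\la|\,q_\la(c)=-\Res_{z=c}F_\la(z).
\end{equation}
Moreover, $1/F_\la(z)=\sum w_i/(z-x_i)$ with $w_i>0$ and $\sum w_i=1$.
\end{xthm}

Put $\mathcal S(\la)=\{\la(i)-i: i\ge1\}$, where $\la(i)$ is the length of the $i$-th row.
The diagram has a corner of content $c$ iff $c\in\mathcal S(\la)$ and
$c-1\notin\mathcal S(\la)$. It has an addable box of content $c$ iff
$c\notin\mathcal S(\la)$ and $c-1\in\mathcal S(\la)$.

\begin{xthm}\label{thm:known}
\begin{enumerate}
\item[(a)] {\rm\cite{VK85}} There is $c_0>0$ such that $\Pl(\la_n=\la)\le e^{-c_0\sqrt n}$
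for all large $n$ and all $\la\in\Y_n$.
\item[(b)] {\rm\cite{BOO}} Let $\la$ be a Plancherel diagram whose size is Poisson with
mean $n$. Then $\mathcal S(\la)$ is a determinantal process with Hermitian kernel. If
$c_n\in\Z$ and $c_n/\sqrt n\to2\cos\varphi$, $0<\varphi<\pi$, then $\mathcal S(\la)-c_n$
converges in law to the determinantal process with kernel
$\sin(\varphi(i-j))/(\pi(i-j))$.
\item[(c)] {\rm\cite{PP}} Consider a determinantal process with Hermitian kernel on $N$
sites. If $f$ changes by at most $1$ when one site is changed, then
$\Pr(|f-\E f|>a)\le5\exp\bigl(-a^2/(16(a+2N))\bigr)$.
\end{enumerate}
\end{xthm}

\section{Roots of unity in the spectrum}

We show that a typical path eventually stays in the part of the graph where all dimensions
are divisible by a given number. Fix a prime $p$ and an integer $a\ge1$, and let $B$ be the
set of diagrams whose dimension is not divisible by $p^a$.

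\begin{xlem}\label{lem:eigen}
If $\sum_n n\,\mu(\la_n\in B)<\infty$, then $e^{2\pi i/p^a}$ is an eigenvalue of $T$ for
every ordering.
\end{xlem}
\begin{proof}
Since $q_\nu(c)\ge1/|\nu|$, the probability that $\la_n$ has a predecessor in $B$ is at
most $n\,\mu(\la_{n-1}\in B)$. So almost surely this happens finitely often. By
\eqref{eq:rank}, the residue of $r_n(x)$ modulo $p^a$ stabilizes. We have
$r_n(Tx)=r_n(x)+1$ for large $n$, hence $\lim_n\exp(2\pi i\,r_n(x)/p^a)$ is an eigenfunction.
\end{proof}

We need some standard facts on cores and quotients (see \cite[\S2.7]{JK}). The $m$-core of
$\la$ is obtained by removing rim hooks of length $m$, and their number equals the number
of hook lengths divisible by $m$. As in \cite{Macdonald}, the hook formula shows that the
exponent of $p$ in $\dim\la$ is
\begin{equation}\label{eq:val}
\sum_{i\ge1}\bigl\lfloor |\core_{p^i}\la|/p^i\bigr\rfloor .
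\end{equation}
If $(\la^{(r)})_{r\bmod m}$ is the $m$-quotient of $\la$, then
\begin{equation}\label{eq:core}
|\core_{pm}\la|=|\core_m\la|+m\sum_{r\bmod m}|\core_p\la^{(r)}| .
\end{equation}
The {\it charge} $z_m(r)$ of the class $r\bmod m$ is the number of its nonnegative elements
in $\mathcal S(\la)$ minus the number of its negative elements outside $\mathcal S(\la)$.
Given $z_m(r)$, the vector $Z_r=(z_{pm}(r+jm))_{0\le j<p}$ and the diagram
$\core_p\la^{(r)}$ determine each other.

\begin{xlem}\label{lem:gamma}
If $\gamma>0$, then the condition of Lemma~\ref{lem:eigen} holds.
\end{xlem}
\begin{proof}
We have
$$
s_\la(\alpha,\beta,\gamma)=\sum_{k}\sum_{\kappa\in\Y_k}
\frac{\gamma^k\dim\kappa}{k!}\,s_{\la/\kappa}(\alpha,\beta),\qquad
\sum_{\la\in\Y_n}\dim\la\; s_{\la/\kappa}=\binom nk\dim\kappa\; p_1^{n-k},
$$
where $p_1(\alpha,\beta)=1-\gamma$. So $\la_n$ can be coupled with a subdiagram $\kappa$
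whose size $k$ is binomial with parameters $(n,\gamma)$ and whose law given $k$ is the
Plancherel one. Counting increasing subsequences in a random permutation, we see that the
first row of $\kappa$ has length at least $l$ with probability at most
$\binom kl/l!\le(e^2k/l^2)^l$. The same holds for the first column.

Hence, outside an event of probability $O(n^{-3})$, we have $k\ge\gamma n/2$ and both
lengths are at most $3\sqrt k$. The main diagonal of $\la_n$ then has at least $\sqrt k/6$
boxes. Let $m$ be the power of $p$ in $[n^{2/3},pn^{2/3})$. To reach the $m$-core we remove
at most $n^{1/3}$ rim hooks, each with at most one diagonal box. Therefore
$|\core_m\la_n|\ge(\sqrt k/6-n^{1/3})^2$, and \eqref{eq:val} exceeds $a$ for large $n$.
\end{proof}

For $\gamma=0$ we use the fluctuations of the long rows. Given row numbers
$i_1<\dots<i_d$ and $u\in\Z_+^d$, we write $\nu-u$ for the sequence obtained from $\nu$ by
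subtracting $u_j$ from the length of row $i_j$.

\begin{xlem}\label{lem:digits}
There is $d=d(p)$ with the following property. For every diagram $\nu$ and any $d$ rows,
the proportion of $u\in\{0,\dots,p^s-1\}^d$ such that $\nu-u$ is a diagram in $B$ is
$O(p^{-12s})$. The constant depends only on $p$ and $a$.
\end{xlem}
\begin{proof}
Let $u$ be uniform. Passing to $\nu-u$ moves $d$ points of $\mathcal S(\nu)$, and each of
them carries a unit of charge to its new residue class. This rule defines the charges even
when $\nu-u$ is not a diagram.

Let $1\le i\le s$ and $m=p^{i-1}$. Let $G_i$ be the event that every $Z_r$ corresponds to a
core of size less than $p$, and fewer than $p$ of these cores are nonempty. It depends only
on $u\bmod p^i$. Given $u\bmod m$, the moving points choose independently and uniformly
among $p$ classes modulo $pm$. If they occupy at least $\sqrt d$ classes modulo $m$, then
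each of these classes has a nonempty core with probability at least $1/2$, independently of
the others. Otherwise some class $r$ contains at least $\sqrt d$ moving points, and $Z_r$
takes any given value with probability $O(d^{-1/4})$. In both cases the conditional
probability of $G_i$ is at most $\eps=p^{-12}/2$, provided that $d$ is large in terms of $p$.

If $\nu-u\in B$, then by \eqref{eq:val} and \eqref{eq:core} at least $s-a$ of the events
$G_i$ occur. This has probability at most $2^s\eps^{s-a}$.
\end{proof}

\begin{xlem}\label{lem:rows}
If $\gamma=0$ and the $\alpha_i$ take more than $d(p)$ distinct positive values, then the
condition of Lemma~\ref{lem:eigen} holds.
\end{xlem}
\begin{proof}
Choose $d=d(p)$ rows $1<i_1<\dots<i_d$ with $\alpha_{i_j-1}>\alpha_{i_j}>0$. We first need
a rough estimate of the row lengths (finer results are in \cite{Bufetov}). Choose $K\ge i_d$
such that $\sum_{j>K}\alpha_j$ and $\sum_{j>K}\beta_j$ are less than $\alpha_{i_d}$.
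Consider the following groups of letters:
$$
\{1\},\ \dots,\ \{K\},\quad \{j:j>K\},\quad \{j':j>K\}.
$$
By Hoeffding's inequality, outside an event of probability $O(n^{-3})$, the number of
letters of each group in each subinterval of the word is within $n^{3/5}$ of its mean.

Let $i\le i_d$. A weakly increasing subsequence uses the groups on disjoint intervals. So
$i$ subsequences as in Theorem~\ref{thm:thoma} use each group on a union of at most $i$
intervals. These unions have length at most $n$ each and at most $in$ in total, and the
letters $1',\dots,K'$ contribute at most $iK$ terms. Thus the first $i$ rows of $U$ have at
most $(\alpha_1+\dots+\alpha_i)n+O(n^{3/5})$ boxes. They also contain all the letters
$1,\dots,i$. It follows that, for each $i\le i_d$, both the length of row $i$ and the number
of letters $i$ in it equal $\alpha_in+O(n^{3/5})$. Call such tableaux {\it good}.

Let $N\le n<2N$, let $p^s\in[N^{1/4},pN^{1/4})$, and let $u\in\{0,\dots,p^s-1\}^d$. For a
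good $U$, form $U+u$ by inserting $u_j$ letters $i_j$ at the beginning of row $i_j$. For
large $N$ this is again a tableau. Indeed, no box receives a larger entry than before, and
all of the new row $i_j$ lies below letters $i_j-1$.

Adding one box to row $i=i_j$ of a diagram $\la$ multiplies its dimension by
$(|\la|+1)\prod h/(h+1)$, where $h$ runs over the old hook lengths in the row and the column
of the new box. The hook lengths in the row are distinct, so they contribute at least
$1/(\la(i)+1)$. In our case the $i-1$ hook lengths in the column are at least a constant
times $n$. So each insertion multiplies the dimension by at least
$\alpha_i^{-1}(1-O(n^{-2/5}))$. There are $O(N^{1/4})$ insertions, whence
$\Pr(U+u)\ge\Pr(U)/2$ for large $N$.

For fixed $u$ the map $U\mapsto U+u$ is injective. Averaging over $u$ and using
Lemma~\ref{lem:digits}, we get
$$
\sum_{N\le n<2N}\mu(\la_n\in B)\le O(N^{-2})+
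2\sum_{|\nu|\le3N}\mu(\la_{|\nu|}=\nu)\cdot O(p^{-12s})=O(N^{-2}).
$$
It remains to multiply by $2N$ and sum over the powers $N$ of $2$.
\end{proof}

\begin{xthm}\label{thm:roots}
For every ergodic central measure of full support on the Young graph and every ordering,
all roots of unity are eigenvalues of the adic transformation.
\end{xthm}
\begin{proof}
Transposition of diagrams preserves $B$ and exchanges $\alpha$ with $\beta$. So we may
assume that $\gamma>0$ or that all $\alpha_i$ are positive. In the second case they take
infinitely many values. Lemmas~\ref{lem:eigen}, \ref{lem:gamma} and~\ref{lem:rows} give the
eigenvalues $e^{2\pi i/p^a}$ for all $p$ and $a$, and the eigenvalues form a group.
\end{proof}

\section{The continuous part of the spectrum}

By Theorem~\ref{thm:roots}, the Young automorphism has the universal odometer as a factor,
and one may ask whether its spectrum is discrete. In this section the measure is $\Pl$ and
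the ordering is lexicographic.

We begin with a bound on ratios of dimensions, similar in spirit to that of \cite{VN}. The step
$\la_{j-1}\nearrow\la_j$ is called {\it heavy} if $\dim\la_{j-1}/\dim\la_j>j^{-1/4}$, and
{\it light} otherwise.

\begin{xlem}\label{lem:heavy}
Given $\la_0,\dots,\la_{j-1}$, the $j$-th step is heavy with probability at most $3j^{-1/4}$.
\end{xlem}
\begin{proof}
A diagram $\la\in\Y_{j-1}$ has at most $\sqrt{2j}+1$ addable boxes. So the conditional mean
of the ratio is
$$
\sum_{\nu:\,\la\nearrow\nu}\frac{\dim\nu}{j\dim\la}\cdot\frac{\dim\la}{\dim\nu}\le3j^{-1/2},
$$
and Markov's inequality applies.
\end{proof}

We also need to know that the ratios $q_\la(c)$ vary irregularly with $c$. Fix a large
constant $A$.

\begin{xdf}
A {\it pair} in $\la\in\Y_n$ consists of two corners $c,\tilde c$ such that $\tilde c=c+2$
and both $\sqrt n\,q_\la(c)$ and $\sqrt n\,q_\la(\tilde c)$ lie in $[1/A,A]$. It has
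{\it type 1} if $q_\la(\tilde c)/q_\la(c)\ge1.06$, and {\it type 2} if
$q_\la(\tilde c)/q_\la(c)\le1.02$. The diagram is {\it regular} if it has at least
$\sqrt n/A$ pairs of each type.
\end{xdf}

\begin{xlem}\label{lem:regular}
If $A$ is large enough, then $\sum_n\Pl(\la_n\text{ is not regular})<\infty$.
\end{xlem}
\begin{proof}
Suppose that $c\in\mathcal S(\la)$ and that occupied and vacant sites alternate on
$[c-W,c+W+1]$. By \eqref{eq:F}, the logarithm of $q_\la(c+2)/q_\la(c)$ is a signed sum of
the terms $\log|1+2/(c-t)|$ over the zeros and poles $t\ne c,c+2$ of $F_\la$. The terms with
$|t-c-1|\le W$ cancel by symmetry. On each side the remaining terms alternate in sign and
decrease in absolute value. So $q_\la(c+2)/q_\la(c)=1+O(1/W)$.

Now move the point $c-4$ of this pattern to $c-3$. This adds a box of content $c-3$ and
multiplies the quotient by $\chi(5)/\chi(3)=1.08$. Fixing $W$ large, we obtain two finite
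patterns that force the inequalities of types 2 and 1.

Let $K$ be the kernel of Theorem~\ref{thm:known}(b) restricted to a finite set. Both $K$
and $1-K$ are positive definite, since their symbols are indicators of arcs. The probability
of any pattern is $\det(1-K)$ times a principal minor of $K(1-K)^{-1}$, so it is positive.
Hence, for the Poisson size, each of our patterns has on average at least $2\eta\sqrt n$
occurrences with $|c|\le\sqrt n$, for some $\eta>0$ and all large $n$. The number of
occurrences depends on $O(\sqrt n)$ sites and changes by $O(1)$ when one site is changed.
By Theorem~\ref{thm:known}(c), the probability that it is less than $\eta\sqrt n$ is
exponentially small in $\sqrt n$. Conditioning on $|\la|=n$ multiplies this bound by
$O(\sqrt n)$.

It remains to discard the corners with extreme ratios. At most $\sqrt n/A$ corners have
$q_\la(c)>A/\sqrt n$. For any corner $c$ and $z\in[c+1/4,c+1/2]$, we compare
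$(z-c)F_\la(z)$ with its value at $c$. The logarithm of the quotient is again an alternating
sum on each side of $c$, bounded there by $\log2$. This gives $|F_\la(z)|\le16nq_\la(c)$.
By Boole's identity \cite{Boole}, the set $\{z\in\R:|\sum w_i/(z-x_i)|>s\}$ has length $2/s$
whenever $w_i>0$ and $\sum w_i=1$. Applying it to $1/F_\la$ with $s=A/(16\sqrt n)$, we find
that at most $128\sqrt n/A$ corners have $q_\la(c)<1/(A\sqrt n)$. So it suffices to take
$A\ge300/\eta$.
\end{proof}

We identify the orbit of a path $x$ with $\Z$ by $t\mapsto T^tx$, and write $\la_j(t)$ for
the $j$-th diagram of $T^tx$. An {\it $n$-block} is a maximal set of $t$ for which the paths
$T^tx$ coincide from level $n$ on. Their common $n$-th diagram $\sigma$ is the {\it label}
of the block. A block $I$ with label $\sigma$ is an interval of length $|I|=\dim\sigma$. It
is the concatenation of the blocks $I(c)$ with labels $\sigma-c$, in increasing order of $c$.
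Iterating, we define $I(c_1,\dots,c_i)$. We shall compare the blocks of two orbits; such
comparisons are customary for cutting and stacking constructions (see, e.g.,
\cite{Feldman}).

\begin{xlem}\label{lem:rectangle}
Let $I$ be a block with label $\sigma$. Let $b,\tilde b,c,\tilde c$ be distinct corners of
$\sigma$ with $\tilde b=b+2$ and $\tilde c=c+2$. Let $\tau$ be a sequence of boxes that can
be removed successively from each $\sigma-u-v$, where $u\in\{b,\tilde b\}$ and
$v\in\{c,\tilde c\}$. Give the sign $+$ to $\tilde b,\tilde c$ and the sign $-$ to $b,c$. Then
$$
\sum_{u,v}\sgn u\,\sgn v\,\bigl(\min I(u,v,\tau)-\min I(v,u,\tau)\bigr)=\Phi(\sigma),
$$
where $\Phi(\sigma)=\dim(\sigma-\tilde b-c)-\dim(\sigma-b-\tilde c)$.
\end{xlem}
\begin{proof}
The bracket equals $S_\sigma(u)-S_\sigma(v)+S_{\sigma-u}(v)-S_{\sigma-v}(u)$. The first two
terms disappear in the signed sum. No corner can lie between $c$ and $\tilde c$, so
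$S_{\sigma-u}(\tilde c)-S_{\sigma-u}(c)=\dim(\sigma-u-c)$. Similarly,
$S_{\sigma-v}(\tilde b)-S_{\sigma-v}(b)=\dim(\sigma-v-b)$. The two terms
$\dim(\sigma-b-c)$ cancel.
\end{proof}

Take two paths $x,x'$ with two-sided orbits. We use primes for the diagrams of the second
one, and put $\ell_j(t)=|\la_j(t)\setminus\la'_j(t)|$. Let $M=300$ and $L=2^{13}M$.

\begin{xlem}\label{lem:escape}
There are $\delta>0$ and $n_0$, independent of $x$ and $x'$, with the following property.
If $n\ge n_0$ and $I$ is an $n$-block of $x$ with a regular label $\kappa$, then the set
$$
C=\{t\in I:\ 1\le\ell_j(t)\le8\ \text{ for all }\ n-L\le j\le n\}
$$
satisfies $|C|\le(1-\delta)|I|$.
\end{xlem}
\begin{proof}
Otherwise there is a sequence of examples with $n\to\infty$ and $|I\setminus C|=o(|I|)$. We
shall show that the two paths usually remove the same boxes in the same order, and then
contradict Lemma~\ref{lem:rectangle}. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

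\smallskip
{\it Step 1. A random point.} Suppose that $\la$ differs from $\kappa$ in $O(1)$ boxes and
that the box $c$ is a corner of both. Then
\begin{equation}\label{eq:compare}
q_\la(c)\asymp q_\kappa(c).
\end{equation}
Indeed, pass from $\la\cap\kappa$ to either diagram one box at a time. By \eqref{eq:F},
each new box $b$ multiplies the residue at $c$ by $\chi(c-b)\in[3/4,1]$.

Choose uniformly a type, then a pair of this type in $\kappa$, then one of its two corners.
Let $\pi$ be the resulting law; its atoms are $O(n^{-1/2})$. Let $c_1,\dots,c_L$ be
independent with law $\pi$. They are distinct with probability $1-o(1)$, and otherwise we
discard the sample. Put $I_0=I$ and $I_i=I(c_1,\dots,c_i)$, and choose $t$ uniformly in
$I_L$. By \eqref{eq:compare}, $|I_i|\asymp n^{-i/2}|I|$. So, given $c_1,\dots,c_i$, the law
of $t$ is at most a constant times the uniform law on $I_i$. In particular, $t\in C$ with
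probability $1-o(1)$.

\smallskip
{\it Step 2. Matching the steps.} Let $t\in C$. Call $i$ {\it matched} if the descent from
$\la'_n(t)$ to $\la'_{n-L}(t)$ removes the box $c_i$, say at its $i'$-th step. In this case
let $P_i\ni t$ be the block of $x'$ from whose label $c_i$ is removed, so that
$t\in P_i(c_i)$. An unmatched box lies in $\la_n(t)\setminus\la'_n(t)$ or in
$\la'_{n-L}(t)\setminus\la_{n-L}(t)$. So at most $16$ steps of each descent are unmatched.
We claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:scale}
n^{-1/10}\le|P_i|/|I_{i-1}|\le n^{1/10}\quad\text{for all matched }i.
\end{equation}

Call a block of $x'$ {\it near} if its level lies in $[n-L,n]$ and its label differs from
$\kappa$ in at most $L+16$ boxes. The blocks $P_i$ are near. If $P$ is near and a corner
$c$ of its label lies in the support of $\pi$, then $|P(c)|\asymp n^{-1/2}|P|$ by
\eqref{eq:compare}.

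Given $c_1,\dots,c_i$, consider the near blocks $P$ that meet $I_i$ and are shorter than
$n^{-1/10}|I_{i-1}|$. On each level their total length is at most
$|I_i|+2n^{-1/10}|I_{i-1}|$. So their subblocks $P(c_i)$ have total length
$O(n^{-1/10})|I_i|$. This proves the lower bound in \eqref{eq:scale}.

Given $c_1,\dots,c_{i-1}$, consider the blocks $P(c)$ with $P$ near,
$|P|>n^{1/10}|I_{i-1}|$, and $c$ in the support of $\pi$. Only $O(n^{2/5})$ of them meet
$I_{i-1}$, and each determines its box $c$. The box $c_i$ is among these with probability
$O(n^{-1/10})$. This proves the upper bound.

By \eqref{eq:scale}, the nested blocks $P_i$ decrease as $i$ grows. Therefore
$i\mapsto i'$ is increasing, and $|i'-i|\le16$. Divide $\{1,\dots,L\}$ into $2^{13}$ runs
of $M$ consecutive indices. Call a run {\it unbroken} if its indices are matched to
consecutive steps. Each unmatched step of either descent breaks at most one run, so at most
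$32$ runs are broken. Hence there is a nonrandom run $\{a+1,\dots,a+M\}$ that is broken with
probability at most $2^{-8}+o(1)$.

Suppose that this run is unbroken, and put $Q=P_{a+1}(c_{a+1})$. Let $\sigma$ and $\sigma'$
be the labels of $I_{a+1}$ and $Q$. Their levels differ by at most $16$ and $t\in C$, so
\begin{equation}\label{eq:labels}
1\le|\sigma\triangle\sigma'|\le32 .
\end{equation}
The blocks $I_{a+1}(c_{a+2},\dots,c_{a+M})$ and $Q(c_{a+2},\dots,c_{a+M})$ both contain
$t$. By \eqref{eq:scale}, their lengths, and hence the distance between their left
endpoints, are
\begin{equation}\label{eq:close}
O(n^{1/10-M/2})\,|I_a| .
\end{equation}

\smallskip
{\it Step 3. The block $Q$ is determined by $c_1,\dots,c_{a+1}$.} Consider the blocks of
$x'$ with levels in $[n-L,n]$ that meet $I_a$ and have length at least $n^{-1/10}|I_a|$.
There are $O(n^{1/10})$ of them, and $P_{a+1}$ is one of them. With probability $1-o(1)$ the
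block $I_{a+1}$ contains none of their endpoints. Then those that meet $I_{a+1}$ contain it,
and so they are nested. At most one of them, $P$, has a subblock $P(c_{a+1})$ meeting
$I_{a+1}$. Indeed, a block of lower level in this nested family lies in $P(c_{a+1})$, so
its label does not contain $c_{a+1}$. This determines $Q$.

\smallskip
{\it Step 4. Eight samples.} Call a sample {\it successful} if all the events of
probability $1-o(1)$ above occur and the chosen run is unbroken. Choose all $c_i$ with
$i\ne a+2,a+3$ as before. Choose also, independently and uniformly, a pair $(b,\tilde b)$ of
type 1 and a pair $(c,\tilde c)$ of type 2. Form eight samples by taking
$(c_{a+2},c_{a+3})$ to be $(u,v)$ or $(v,u)$, where $u\in\{b,\tilde b\}$ and
$v\in\{c,\tilde c\}$; each sample has its own point $t$.

The law of each sample is at most $16$ times the original law. So all eight are successful
with probability at least $1-8\cdot16\cdot2^{-8}-o(1)=1/2-o(1)$. By Step~3 they then share
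the same $Q$, and $b,\tilde b,c,\tilde c$ are corners of both $\sigma$ and $\sigma'$. Apply
Lemma~\ref{lem:rectangle} to $I_{a+1}$ and to $Q$, with $\tau=(c_{a+4},\dots,c_{a+M})$.
Together with \eqref{eq:close} it gives
\begin{equation}\label{eq:upper}
|\Phi(\sigma')-\Phi(\sigma)|=O(n^{-149})\,|I_a| .
\end{equation}

\smallskip
{\it Step 5. The opposite estimate.} Put $g=F_{\sigma'}/F_\sigma$. By \eqref{eq:F} and
\eqref{eq:labels}, $g=G_1/G_2$, where $G_1,G_2$ are coprime monic polynomials of the same
degree between $1$ and $64$, with integer roots in $[-n,n]$. Put $D(u,v)=\dim(\sigma-u-v)$.
If $u,v$ are distinct common corners of $\sigma$ and $\sigma'$, then two applications of
\eqref{eq:F} give
$$
\dim(\sigma'-u-v)=\rho\,g(u)g(v)D(u,v),
$$
where $\rho>0$ depends only on $\sigma$ and $\sigma'$. With $h(u,v)=\rho\,g(u)g(v)-1$ we get
\begin{equation}\label{eq:diff}
\Phi(\sigma')-\Phi(\sigma)=D(\tilde b,c)\,h(\tilde b,c)-D(b,\tilde c)\,h(b,\tilde c).
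\end{equation}

The function $h$ is determined by $c_1,\dots,c_{a+1}$. Given these boxes, $b$ and $c$ are
independent and have atoms $O(n^{-1/2})$. Discarding an event of probability $o(1)$, we may
therefore assume the following. The numbers $b$ and $c$ are at distance at least $\log n$
from each other, from $c_1,\dots,c_{a+1}$, and from the roots of $G_1G_2$. Moreover, $b$ is
that far from the complex zeros of $h(\cdot,c)$, and $c$ is that far from those of
$h(b,\cdot)$. Factoring these rational functions of bounded degree, we find that
$h(\tilde b,c)$ and $h(b,\tilde c)$ both equal $(1+o(1))h(b,c)$. Also, by \eqref{eq:F},
$$
\frac{D(\tilde b,c)}{D(b,\tilde c)}=(1+o(1))\,
\frac{q_\kappa(\tilde b)}{q_\kappa(b)}\cdot\frac{q_\kappa(c)}{q_\kappa(\tilde c)}\ge1.03,
\qquad D(b,\tilde c)\asymp n^{-3/2}|I_a| .
$$

It remains to bound $h(b,c)=H(b)/G_2(b)$ from below, where $H=\rho\,g(c)G_1-G_2$. At a root
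$z_0$ of $G_1$ we have $|H(z_0)|=|G_2(z_0)|\ge1$. Each root $\zeta$ of $H$ satisfies
$|z_0-\zeta|\le(2n+1)|b-\zeta|$. Hence $|H(b)|\ge(2n+1)^{-64}$ and
$|h(b,c)|\ge(2n+1)^{-128}$. Now \eqref{eq:diff} gives
$|\Phi(\sigma')-\Phi(\sigma)|\ge n^{-130}|I_a|$ for large $n$. This holds on an event of
positive probability on which \eqref{eq:upper} also holds, a contradiction.
\end{proof}

Put $J=J(k)=\lceil\log^2k\rceil$. Call a path {\it $k$-typical} if the diagrams
$\la_k,\dots,\la_{k+J}$ are regular and at most four of the steps between them are heavy.
By Lemma~\ref{lem:heavy}, five of these steps are heavy with probability at most
$(3Jk^{-1/4})^5$, which is summable in $k$. Together with Lemma~\ref{lem:regular}, this
shows that almost every path is $k$-typical for all large $k$.

Let $E_k\subset X\times X$ be the set of pairs of $k$-typical paths such that
$\la_k=\la'_k$ and $\la_j\ne\la'_j$ for $k<j\le k+J$.

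\begin{xlem}\label{lem:merge}
There are numbers $\eps_k$ with $\sum\eps_k<\infty$ such that, for any two paths $x,x'$ with
two-sided orbits, the set $\{t:(T^tx,T^tx')\in E_k\}$ has upper density at most $\eps_k$.
\end{xlem}
\begin{proof}
We may assume that $k$ is large. It suffices to bound the proportion of this set in each
$(k+J)$-block of $x$.

First consider its points with $\ell_j(t)\ge9$ for a given $j\in(k,k+J]$. Let $I,I'$ be the
$j$-blocks of $x,x'$ containing $t$, with labels $\nu,\nu'$. Fix nine boxes of
$\nu\setminus\nu'$. Since $\la_k(t)\subset\nu'$, the first path removes all of them on its
way down to level $k$, and at least five of them by light steps. For $t$ uniform in $I$,
the descent is a Markov chain with transition probabilities $q$. So it removes five given
boxes at five given levels by light steps with probability at most $k^{-5/4}$. The same
argument applies to the second path. Hence $I\cap I'$ contains at most
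$\binom95J^5k^{-5/4}\min(|I|,|I'|)$ of the points in question. For fixed $I$, the sum of
$\min(|I|,|I'|)$ over the $j$-blocks $I'$ meeting $I$ is at most $3|I|$. Summing over $I$
and $j$, we obtain the proportion $O(J^6k^{-5/4})$.

Let $E$ be the set of the remaining points. On $E$ we have $1\le\ell_j\le8$ for
$k<j\le k+J$. Put $L'=4L+40$. Let $I$ be an $n$-block of $x$ meeting $E$, where
$k+L'\le n\le k+J$. Its label is regular, and $E\cap I$ is contained in the set $C$ of
Lemma~\ref{lem:escape}.

Whether $t\in C$ depends only on the two $(n-L)$-blocks containing $t$. Since
$q_\nu(c)\ge1/n$ on levels up to $n$, an $(n-L)$-block of $x'$ containing a point $t\in C$
has length at least $\dim(\la_{n-L}(t)\cap\la'_{n-L}(t))\ge n^{-L-8}|I|$. So there are
$O(n^{L+8})$ such blocks. An $(n-L')$-block of $x$ in $I$ that meets $E$ either lies in $C$
or contains an endpoint of one of them. By typicality, its length is at most
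$k^{-(L'-4)/4}|I|=k^{-L-9}|I|$. Therefore the $(n-L')$-blocks in $I$ that meet $E$ have total
length at most
$$
|C|+O(1/k)|I|\le(1-\delta/2)|I| .
$$
Iterating from $n=k+J$ downwards, we see that the proportion of $E$ is at most
$(1-\delta/2)^{\lfloor J/L'\rfloor}=O(k^{-2})$.
\end{proof}

Let $\mathbf 1_\la$ be the indicator of the set of paths through $\la$. Let $\Pi$ be the
orthogonal projection of $L^2(X,\Pl)$ onto the closed span of all eigenfunctions of $T$.
Note that $\sum_{\la\in\Y_m}\|\mathbf 1_\la\|^2=1$.

\begin{xthm}\label{thm:main}
For the Young automorphism with the Plancherel measure,
$$
\lim_{m\to\infty}\sum_{\la\in\Y_m}\|\Pi\mathbf 1_\la\|^2=0 .
$$
Thus its spectrum is mixed: all roots of unity are eigenvalues, and the eigenfunctions do
not span $L^2(X,\Pl)$.
\end{xthm}
\begin{proof}
Let $x,x'$ be independent, and let $\mathcal I$ be the $\sigma$-algebra of
$(T\times T)$-invariant sets. By Theorem~\ref{thm:known}(a), almost surely $\la_k=\la'_k$
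for only finitely many $k$. Let $N_m$ be the set of paths that fail to be $k$-typical for
some $k\ge m$, so that $\Pl(N_m)\to0$. If $\la_m=\la'_m$ and $x,x'\notin N_m$, then
$(x,x')\in E_k$, where $k\ge m$ is the last level of coincidence.

By Birkhoff's theorem and Lemma~\ref{lem:merge}, $\Pr(E_k\mid\mathcal I)\le\eps_k$. Since
$T$ is ergodic, $\Pr(x\in N_m\mid\mathcal I)=\Pl(N_m)$, and likewise for $x'$. Hence, almost
surely,
\begin{equation}\label{eq:theta}
\Pr(\la_m=\la'_m\mid\mathcal I)\le\theta_m:=2\Pl(N_m)+\sum_{k\ge m}\eps_k,
\qquad\theta_m\to0 .
\end{equation}

The eigenfunctions generate the Kronecker factor $\xi:X\to G$, which is an ergodic rotation
of a compact abelian group. We regard $f_\la=\Pi\mathbf 1_\la$ as a real function on $G$.
The $(T\times T)$-invariant functions are spanned by the products $f\otimes\bar f$ with $f$
an eigenfunction, so they are the functions of $\xi(x')-\xi(x)$. Thus the left side of
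\eqref{eq:theta} equals $\psi(\xi(x')-\xi(x))$, where
$$
\psi(y)=\sum_{\la\in\Y_m}\int_Gf_\la(z)f_\la(z+y)\,dz .
$$
The function $\psi$ is continuous, and $\psi\le\theta_m$ almost everywhere for the Haar
measure. Therefore $\sum_\la\|f_\la\|^2=\psi(0)\le\theta_m$. The assertion on roots of unity
is Theorem~\ref{thm:roots}.
\end{proof}

\begin{xcor}
Almost all conditional measures of $\Pl$ over the Kronecker factor are nonatomic.
\end{xcor}
\begin{proof}
Two paths that are conditionally independent over this factor have the same $m$-th diagram
with probability $\sum_\la\|\Pi\mathbf 1_\la\|^2$. So they coincide with probability zero.
\end{proof}

\section{About other graphs}

By \cite{VN}, every central measure on the Bratteli diagram of the generic Brauer algebra
is concentrated on its subgraph $\Y$. The vertices of this subgraph have no predecessors
outside it, so both our theorems hold for that diagram as well.

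The graph of walks in a Weyl chamber of type $A$ is the part of $\Y$ with a bounded number
of rows. If there are more than $d(2)$ rows and their frequencies $\alpha_i$ are positive
and distinct, then $-1$ is an eigenvalue by Lemma~\ref{lem:rows}. For the multidimensional
Pascal graphs we can give an explicit bound.

\begin{xthm}
Let $d\ge5$. On the Pascal graph $\Z_+^d$, take any ordering and any Bernoulli measure with
positive weights $w=(w_1,\dots,w_d)$. Then every root of unity of order $2^a$ is an
eigenvalue of the adic transformation.
\end{xthm}
\begin{proof}
The dimension of a vertex $v$ is a multinomial coefficient. Suppose that it is not
divisible by $2^a$. By Kummer's theorem, there are fewer than $a$ binary positions in which
two coordinates of $v$ have the digit $1$. In a cube of side $2^s$, such vertices and their
successors occupy a proportion $O\bigl(s^a((d+1)2^{-d})^s\bigr)$.

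By Stirling's formula, the path visits a vertex $v$ of level $n$ with probability
$O\bigl(n^{-(d-1)/2}e^{-c|v-nw|^2/n}\bigr)$ for some $c>0$. Cover the levels in $[N,2N)$ by
disjoint cubes of side $2^s\asymp\sqrt N$. The volumes of the cubes, multiplied by the
maxima of this bound on them, sum to $O(N)$. So the expected number of visits to the
exceptional vertices on these levels is $O(N^{1-\vartheta}\log^aN)$, where
$\vartheta=(d-\log_2(d+1))/2>1$. Hence there are almost surely finitely many visits in all,
and the eigenfunction is constructed as in Lemma~\ref{lem:eigen}.
\end{proof}

Two questions on the Young automorphism are not settled here. We do not know whether, for
the Plancherel measure, it has eigenvalues other than roots of unity;
Theorem~\ref{thm:main} holds in either case. Also, the existence of a continuous part is
proved only for the Plancherel measure and the lexicographic ordering.

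\end{document}
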